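\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{mth}{Theorem}
\renewcommand{\themth}{\Alph{mth}}
\theoremstyle{definition}
\newtheorem{ttt}[theorem]{}
\newtheorem{defs}[theorem]{Definitions}
\newtheorem{nota}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\calH}{\mathscr{H}}
\newcommand{\calM}{\mathscr{M}}
\newcommand{\calO}{\mathscr{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
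\DeclareMathOperator{\rk}{rk}
\renewcommand{\proofname}{\normalfont\bfseries Proof}
\newcommand{\step}[2]{\smallskip\noindent{\em #1 step.} #2\par\noindent\ignorespaces}

\begin{document}

\title{The inverse Galois problem for Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which operations of the absolute Galois group occur on the lattice $E_{10}$ of an Enriques surface. For every finite subgroup of $W(E_{10})$, we construct a scheme of marked Enriques surfaces that has a smooth $\Q$-rational fixed point on its boundary. Consequently, every operation occurs over every ample field of characteristic zero, for instance over $\Q_p$. As an application, we determine the possible numbers of points on Enriques surfaces over finite fields of large characteristic. On the other hand, we exhibit an operation over $\Q(t_1,\ldots,t_9)$ that does not occur. The obstruction comes from the cusp form of weight $8$ and level $2$.
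\end{abstract}

\maketitle

\section*{Introduction}

Enriques surfaces were discovered at the end of the 19th century, as the first irrational surfaces with $p_g=q=0$. They have much in common with del Pezzo surfaces. Their cohomology is algebraic, and the divisors modulo numerical equivalence form a unimodular lattice, the Enriques lattice $\Lambda=E_{10}$. The isometries of $\Lambda$ that preserve the positive cone form the Weyl group $W=W(E_{10})$.

Thus, an Enriques surface over a field $k$ gives rise to a continuous homomorphism $\rho\colon\Gal(\overline k/k)\to W$, unique up to conjugation. We say that the surface {\em realizes\/} $\rho$. The {\em inverse Galois problem\/} asks which homomorphisms are realized.

For del Pezzo surfaces, this problem has a long history. T.~Shioda's families \cite{Sh} realize the generic extensions with groups $W(E_6)$, $W(E_7)$, and $W(E_8)$. A.-S.~Elsenhans and J.~Jahnel \cite{EJ} realized all subgroups of $W(E_6)$ by cubic surfaces over $\Q$. For finite fields, we refer to \cite{BFL,LT,Ka}, and for related questions to \cite{KMSU}. We are not aware of corresponding results for Enriques surfaces.\medskip

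\noindent{\bf An affirmative answer.}
A field $k$ is {\em ample}, or large \cite{Po}, if the $k$-rational points are Zariski dense on every irreducible $k$-variety that has a smooth $k$-rational point. Examples are the $p$-adic fields, $\mathbb R$, all fields of Laurent series, and the field of all totally real numbers.

\begin{mth}\label{A}
Let $k$ be an ample field of characteristic zero. Then every continuous homomorphism $\rho\colon\Gal(\overline k/k)\to W$ is realized by an Enriques surface over $k$.
\end{mth}

Most finite subgroups of $W$ act on no Enriques surface, so one cannot simply twist a surface. Instead, we twist a scheme of marked surfaces. We produce a smooth fixed point on its boundary from an Enriques surface with rational double points of total Milnor number nine. Over $\C$, such surfaces were studied by D.~Hwang, J.~Keum, and H.~Ohashi \cite{HKO} and by M.~Sch\"utt \cite{Sc}. We need nine particular ones over $\Q$, and obtain them from results of V.\,V.~Nikulin, S.~Kond\=o, and G.~Martin.\medskip

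\noindent{\bf An application.}
The same construction answers the analogue of Serre's question on the numbers of points of cubic surfaces, cf.~\cite{BFL}, in large characteristic. An Enriques surface over $\F_q$ with exactly $q^2+aq+1$ points then exists if and only if $-8\le a\le 8$ or $a=10$.\medskip

\noindent{\bf A negative answer.}
Shioda's result, however, does not carry over. Write $\Lambda=U\oplus E_8$, with $E_8$ negative definite and $U$ generated by isotropic vectors $e,f$ such that $e\cdot f=1$. The stabilizer of $e+f$ is
$$G=W(E_8)\times W(A_1)\subset W.$$
For a field $k_0$ of characteristic zero, let $L=k_0(x_1,\ldots,x_9)$ be the function field of the reflection representation of $G$. By Chevalley's theorem, $K=L^G$ is a rational function field in nine variables over $k_0$.

\begin{mth}\label{B}
The homomorphism $\Gal(\overline K/K)\to\Gal(L/K)=G\subset W$ is not realized by any Enriques surface over $K$.
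\end{mth}

For the torsion of abelian varieties, S.~Chidambaram \cite{Ch} obtained negative results from obstructions at a single place. By Theorem~\ref{A}, no obstruction of that kind exists here, and the proof has to be global. We show that a surface as in Theorem~\ref{B} would depend on at least eight moduli. Its half-fibres would then yield holomorphic differential forms, by means of the cusp form $\eta(\tau)^8\eta(2\tau)^8$. An infinitesimal computation shows that these forms cannot cancel each other, which contradicts the rationality of $L$.\medskip

\noindent{\bf What remains open.}
We do not decide the problem over number fields. Theorem~\ref{A} shows that it is solvable over every completion. Theorem~\ref{B} shows that no construction valid over all fields of characteristic zero can solve it.

\section{Marked Enriques surfaces}

This section collects the facts on the Enriques lattice that we need. General references are \cite{CD} and \cite[Chapter~VIII]{BHPV}.

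\begin{ttt}\label{lattice}
The lattice $\Lambda$ is even and unimodular of signature $(1,9)$. A {\em root\/} is a vector of square $-2$. There is a basis of roots with Dynkin diagram $T_{2,3,7}$, and the reflections in these roots generate $W$. The space $\Lambda/2\Lambda$ carries the non-degenerate quadratic form $x\mapsto x^2/2\bmod 2$. The map from $W$ to the orthogonal group of this form is surjective \cite[Chapter~2]{CD}.
\end{ttt}

\begin{defs}
i) Let $S$ be an Enriques surface over an algebraically closed field. A {\em marking\/} on $S$ is an isometry $\varphi\colon\Lambda\to\Num(S)$ that sends the positive cone to the cone containing the ample classes.

\noindent ii) An Enriques surface $S$ over $k$ {\em realizes\/} $\rho\colon\Gal(\overline k/k)\to W$ if $\overline S=S_{\overline k}$ has a marking $\varphi$ such that $\sigma\circ\varphi=\varphi\circ\rho(\sigma)$ for all $\sigma\in\Gal(\overline k/k)$.
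\end{defs}

\begin{nota}\label{nine}
Deleting the end of the long arm of $T_{2,3,7}$ gives the affine diagram $\widetilde E_8$. Deleting any other vertex gives one of
\begin{equation}\label{list}
\begin{gathered}
E_8+A_1,\quad D_9,\quad E_7+A_2,\quad E_6+A_3,\quad D_5+A_4,\\
A_5+A_4,\quad A_9,\quad A_8+A_1,\quad A_6+A_2+A_1.
\end{gathered}
\end{equation}
We write $R\subset\Lambda$ for one of the nine corresponding root lattices and $h_R$ for the generator of $R^\perp$ in the positive cone. Then $h_R^\perp=R$. Moreover, $h_R$ lies in the closed fundamental chamber, so that its stabilizer in $W$ is $W(R)$.
\end{nota}

\begin{lem}\label{finite}
Every finite subgroup of $W$ is conjugate to a subgroup of one of the nine groups $W(R)$.
\end{lem}

\begin{proof}
Summing over an orbit gives a fixed vector in the interior of the positive cone. After conjugation, it lies in the closed fundamental chamber. Its stabilizer is then generated by simple reflections. As the stabilizer is finite, the corresponding subdiagram does not contain $\widetilde E_8$.
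\end{proof}

\section{Enriques surfaces with nine nodal curves}

\begin{ttt}[Nikulin's root invariant]
Let $S$ be an Enriques surface over $\overline\Q$ and $\pi\colon\widetilde S\to S$ its K3 cover. Consider the anti-invariant classes $\delta\in\Pic(\widetilde S)$ of square $-4$ such that $\frac12(\pi^*\alpha+\delta)\in\Pic(\widetilde S)$ for some root $\alpha\in\Num(S)$. With the intersection form divided by two, they generate a root lattice $Q$. There is a map of quadratic spaces
$$\xi\colon Q/2Q\longrightarrow\Num(S)/2\Num(S),$$
characterized by the property that $\xi(\delta)\equiv x$ if and only if $\frac12(\pi^*x+\delta)\in\Pic(\widetilde S)$. The pair $(Q,\ker\xi)$ is the {\em root invariant\/} of $S$.
\end{ttt}

We use the following known result.

\begin{theorem}[Nikulin, Kond\=o, Martin]\label{NKM}
{\rm i)} {\rm \cite{Ni,Ko}} The Enriques surfaces with finite automorphism group of types {\rm I, II, V, VI}, and {\rm VII} have the following root invariants.
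$$
\begin{array}{c|ccccc}
 & \mathrm{I} & \mathrm{II} & \mathrm{V} & \mathrm{VI} & \mathrm{VII}\\ \hline
Q & E_8+A_1 & D_9 & E_7+A_2+A_1 & E_6+A_4 & A_9+A_1\\
\ker\xi & 0 & 0 & \Z/2\Z & 0 & \Z/2\Z
\end{array}
$$
{\rm ii)} {\rm \cite{Ma}} For each of these types, there is a surface over $\Q$ of that type that has Picard rank $10$ over $\Q$.
\end{theorem}

\begin{prop}\label{seed}
For every $R$ in \eqref{list}, there is an Enriques surface $S_0$ over $\Q$, of Picard rank $10$ over $\Q$, together with a marking $\varphi_0$ that has the following properties. The class $\varphi_0(h_R)$ is nef, and the $(-2)$-curves orthogonal to it form a basis of simple roots of $\varphi_0(R)$.
\end{prop}

\begin{proof}
\step{First}{Choice of the surface.}
We take type I for $E_8+A_1$, type II for $D_9$, type V for $E_7+A_2$, type VI for the next three lattices in \eqref{list}, and type VII for the last three. In each case, the diagram of $R$ is a subdiagram of that of $Q$. This gives an embedding $j\colon R\to Q$.

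We claim that $\xi\circ j$ is injective on $R/2R$. Only types V and VII need an argument. The kernel of $\xi$ consists of isotropic vectors in the radical of the bilinear form on $Q/2Q$. That radical is generated by the root $a$ of $A_1$ and by a vector $r$ from $E_7$ or $A_9$. Neither of the two is isotropic, so $\ker\xi=\{0,r+a\}$. For $A_9$ with simple roots $\beta_1,\ldots,\beta_9$, one has $r=\beta_1+\beta_3+\beta_5+\beta_7+\beta_9$. The vertex deleted to obtain $R$ is $a$, $\beta_9$, or $\beta_7$. It always occurs in $r+a$, which proves the claim.

\step{Second}{Choice of the marking.}
By Witt's theorem, $\xi\circ j$ extends to an isometry defined on $\Lambda/2\Lambda$. By \ref{lattice}, this isometry lifts to a marking $\varphi_0$.

Call a class in $\Num(\overline S_0)$ {\em nodal\/} if it is of the form $\pi_*D$ with $D^2=-2$. For every root $\alpha\in R$, the class $\varphi_0(\alpha)$ is nodal, as one may take $D=\frac12(\pi^*\varphi_0(\alpha)+j(\alpha))$.

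A $(-2)$-curve $C$ splits into two disjoint curves $C',C''$ on the K3 cover, and the corresponding reflections satisfy $\pi_*s_{C'}s_{C''}=s_C\pi_*$. Hence, $s_C$ preserves the set of nodal classes. Composing $\varphi_0$ with such reflections, we may achieve that $h=\varphi_0(h_R)$ is nef.

\step{Third}{The curves.}
Let $\alpha\in R$ be a root and write $\varphi_0(\alpha)=\pi_*D$ as above. Then $D\cdot\pi^*h=0$, and $D$ or $-D$ is effective by Riemann--Roch. Since $h$ is nef, $\varphi_0(\alpha)$ is an integral combination of irreducible curves orthogonal to $h$. By the Hodge index theorem, the curves orthogonal to $h$ form an $ADE$ configuration of $(-2)$-curves. We have just shown that they generate $h^\perp=\varphi_0(R)$.
\end{proof}

\section{Twisting the scheme of marked surfaces}

\begin{nota}
Fix $R$, and let $(S_0,\varphi_0)$ be as in Proposition~\ref{seed}. For a sufficiently divisible $m>0$, there is a line bundle on $S_0$ of class $m\varphi_0(h_R)$ that defines a birational morphism
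$$S_0\longrightarrow Y_0\subset\bP^n_\Q$$
onto a normal surface with $H^1(Y_0,\calO(1))=0$. The singularities of $Y_0$ are rational double points of total type $R$. We put $\mathfrak h=R\otimes\C$.
\end{nota}

\begin{lem}\label{hilb}
The Hilbert scheme of $\bP^n$ is smooth at $[Y_0]$. Over $\C$, its germ maps smoothly to the product $(\mathfrak h/W(R),0)$ of the miniversal deformation spaces of the singular points of $Y_0$.
\end{lem}

\begin{proof}
We work over $\C$. The description of the local deformation spaces is due to E.~Brieskorn \cite{Br}.

As $H^1(Y_0,\calO(1))=H^2(Y_0,\calO)=0$, the Euler sequence gives $H^1(Y_0,T_{\bP^n}|_{Y_0})=0$. Thus, the map from embedded to abstract deformations of $Y_0$ is smooth \cite[Section~3.2]{Se}.

The map from abstract to local deformations is smooth as soon as $H^2(Y_0,T_{Y_0})=0$, cf.~\cite{BW}. This space is dual to $\Hom(T_{Y_0},\omega_{Y_0})$. An element of the latter pulls back to a $1$-form on the K3 cover of $S_0$, defined away from the exceptional curves. A $1$-form on the smooth locus of a quotient singularity extends to a resolution \cite[Lemma~1.11]{St}. As a K3 surface has no non-zero holomorphic $1$-forms, the element vanishes.
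\end{proof}

\begin{ttt}
Let $\calH$ be the connected component, containing $[Y_0]$, of the smooth locus of the Hilbert scheme. It has a $\Q$-rational point and is therefore geometrically irreducible. Let $\calH^\circ\subset\calH$ be the open subscheme parametrizing smooth surfaces.

Let $\calM\to\calH^\circ$ be the finite \'etale scheme parametrizing the pairs $(Y,\varphi)$, where $\varphi$ is a marking on $Y$ such that $m\varphi(h_R)$ is the class of $\calO_Y(1)$. Finally, let $\overline\calM$ be the normalization of $\calH$ in $\calM$. The group $W(R)$ operates on both by changing the marking. All these objects are defined over $\Q$.
\end{ttt}

\begin{prop}\label{fixed}
{\rm i)} The scheme $\calH^\circ$ parametrizes Enriques surfaces, and $\calM\to\calH^\circ$ is a geometrically irreducible $W(R)$-torsor.

\noindent{\rm ii)} The variety $\overline\calM$ has a smooth $\Q$-rational point that is fixed by $W(R)$.
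\end{prop}

\begin{proof}
Let $B$ be a small neighbourhood of $[Y_0]$ in $\calH(\C)$ and put
$$B'=B\times_{\mathfrak h/W(R)}\mathfrak h.$$
By Lemma~\ref{hilb}, $B'$ is a manifold, which we may assume to be contractible. It has exactly one point above $[Y_0]$.

Over $B'$, the universal family has a simultaneous resolution \cite{Br}. This is a smooth family with central fibre $S_0$. Hence, its fibres are Enriques surfaces, and $\varphi_0$ extends to all of them, with $m\varphi_0(h_R)$ remaining the hyperplane class. As $\calH^\circ$ is geometrically connected, all of its points are Enriques surfaces that admit such a marking. Since $W(R)$ is the stabilizer of $h_R$, we see that $\calM$ is a $W(R)$-torsor.

Over $B^\circ=B\cap\calH^\circ(\C)$, the extended marking defines a map of coverings
$$B'|_{B^\circ}\longrightarrow\calM|_{B^\circ}.$$
The monodromy group of the miniversal deformation of a rational double point, operating on the lattice of vanishing cycles, is the full Weyl group. Therefore, $\calM|_{B^\circ}$ is connected. This proves i). As both coverings have degree $\#W(R)$, it also shows that the map is an isomorphism.

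By the uniqueness of normalization, $\overline\calM|_B\cong B'$. Thus, $\overline\calM$ has exactly one complex point above $[Y_0]$, and is smooth there. Being unique, this point is $\Q$-rational and fixed by $W(R)$.
\end{proof}

\begin{rem}
Rational points on twisted moduli schemes were used to prescribe Galois operations in \cite[Section~4]{EJ}. For twists of varieties with a smooth fixed point and the role of ample fields, compare \cite{CT} and \cite{DR}.
\end{rem}

\begin{ttt}{\bf Proof of Theorem~\ref{A}.}
The image of $\rho$ is finite. By Lemma~\ref{finite}, we may assume that it lies in some $W(R)$. As $\overline\calM$ is quasi-projective, Galois descent yields twists $\calM_\rho\subset\overline\calM_\rho$ over $k$. The $k$-rational points on $\calM_\rho$ are the points $(Y,\varphi)\in\calM(\overline k)$ such that
$$\sigma(Y,\varphi)=(Y,\varphi\circ\rho(\sigma))\qquad\text{for all }\sigma\in\Gal(\overline k/k).$$
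This condition says that $Y$ is defined over $k$ and realizes $\rho$.

The fixed point from Proposition~\ref{fixed} gives a smooth $k$-rational point on the irreducible variety $\overline\calM_\rho$. Since $k$ is ample, the dense open subset $\calM_\rho$ has a $k$-rational point, too.\qed
\end{ttt}

\section{An application to Enriques surfaces over finite fields}

\begin{cor}
There is a constant $p_0$ such that the following holds for every finite field $\F_q$ of characteristic $p>p_0$.

\noindent{\rm i)} Every element of finite order in $W$ occurs as the operation of Frobenius on an Enriques surface over $\F_q$.

\noindent{\rm ii)} The numbers of points on Enriques surfaces over $\F_q$ are exactly the numbers $q^2+aq+1$ for $a\in\{-8,-7,\ldots,7,8,10\}$.
\end{cor}

\begin{proof}
i) For a suitable integer $N$, the nine torsors $\calM\to\calH^\circ$, with their families of marked surfaces, extend over $\Z[1/N]$ and have geometrically irreducible fibres. The Lang--Weil estimates apply uniformly to the twists of these fibres by the elements of $W(R)$. Hence, all these twists have $\F_q$-rational points when $p$ is large. Now use Lemma~\ref{finite}.

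\smallskip\noindent ii) The Lefschetz trace formula gives $\#S(\F_q)=q^2+aq+1$, where $a$ is the trace of Frobenius on $\Num(\overline S)$. Thus, we have to list the traces on $\Lambda$ of the elements $w\in W(R)$. As $w$ fixes $h_R$, they lie between $-8$ and $10$.

Trace $9$ would mean that $w$ has the eigenvalue $1$ with multiplicity eight and two primitive sixth roots of unity as its other eigenvalues. The pointwise stabilizer in $W(R)$ of a subspace of codimension two is a reflection group of rank at most two. It has no element of order six, as $R$ is simply laced. So $9$ is impossible.

The subgroup $\{\pm1\}\times S_8\subset W(E_8)$ has the traces $-8,-6,-5,\ldots,5,6,8$ on $E_8$. The group $W(A_1)$ has the traces $0$ and $2$ on $U$. Their sums give all values asserted, except for $-7$. That value is attained in $W(E_7+A_2)$, by the product of $-1\in W(E_7)$ and an element of order three in $W(A_2)$.
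\end{proof}

\section{A Galois operation that does not occur}

\begin{nota}
Let $G$, $L$, and $K$ be as in the introduction, and put $h=e+f$.

It suffices to prove Theorem~\ref{B} for $k_0=\C$. Indeed, a surface realizing the given homomorphism continues to do so when $k_0$ is replaced by $\overline k_0$. It then descends to the case of an algebraically closed field of constants of finite transcendence degree, and such a field embeds into $\C$. Extensions of algebraically closed fields of constants do not change the Galois operation.

We take as coordinates $x_1,\ldots,x_9$ the scalar products with eight mutually orthogonal roots of $E_8$ and with $e-f$. The sign changes of the $x_i$ form a subgroup $A\cong(\Z/2\Z)^9$ of $G$. It contains the centre $\langle\varepsilon,s\rangle$ of $G$. Here, $\varepsilon$ is $-1\in W(E_8)$ and $s$ is the reflection that interchanges $e$ and $f$.

Recall that every non-central normal subgroup of $G$, or of $W(E_8)$, has the simple group $\Omega_8^+(2)$ as a composition factor. We put $K_1=L^{W(E_8)}$.
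\end{nota}

\paragraph{\it The number of moduli.}

\begin{ttt}
Each object $Y$ over $\overline K$ considered below is given by a point on a complex parameter variety, its isomorphism class being an orbit under an algebraic group. Let $F(Y)\subset\overline K$ be the algebraic closure of the field of definition, over $\C$, of that orbit. This is the smallest algebraically closed field containing $\C$ over which $Y$ has a model. We call its transcendence degree $\mu(Y)$ over $\C$ the {\em number of moduli\/} of $Y$.

If $Y$ belongs to a family over $\C$ with $d$ parameters then $\mu(Y)\le d$. The next lemma gives a lower bound. It is a variant of the estimate for the essential dimension of an elementary abelian group \cite{BR}.
\end{ttt}

\begin{lem}\label{moduli}
Let $K'$ be $K$ or $K_1$, and put $G'=\Gal(L/K')$. Let $Y$ be a polarized smooth projective surface over $K'$ such that the Galois operation on $\Num(\overline Y)$ factors via $G'$. Then there is a normal subgroup $N\subset G'$, whose elements operate on $\Num(\overline Y)$ as automorphisms of $\overline Y$ do, such that
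$$\mu(\overline Y)\ge\dim_{\F_2}(A\cap G')/(A\cap N).$$
\end{lem}

\begin{proof}
The field $F=F(\overline Y)$ is stable under $\Gal(\overline K/K')$. Put $M=F\cap L$, and let $N$ be the kernel of the operation of $G'$ on $M$.

The restriction map $\Gal(\overline K/L)\to\Gal(F/M)$ is surjective. Hence, every element of $N$ lifts to some $\sigma\in\Gal(\overline K/K')$ that fixes $F$ pointwise. The model of $\overline Y$ over $K'$ and the model over $F$ define two $\sigma$-semilinear automorphisms of $\overline Y$. They differ by a $\overline K$-automorphism. The second operates trivially on $\Num(\overline Y)$, since $F$ is algebraically closed. Thus, $N$ has the first property asserted.

Let $r$ be the dimension on the right hand side. Then $M$ contains non-zero eigenfunctions $b_1,\ldots,b_r$ for $r$ independent characters of $A\cap G'$. Let $v\colon L^*\to\Z^9$ be the lexicographic valuation with respect to $x_1,\ldots,x_9$. The character of $b_i$ is determined by $v(b_i)\bmod 2$. Therefore, $v(b_1),\ldots,v(b_r)$ are linearly independent, and $b_1,\ldots,b_r\in F$ are algebraically independent over $\C$.
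\end{proof}

\paragraph{\it Holomorphic forms.}

\begin{ttt}\label{forms}
A rational differential form of a function field over $\C$ will be called {\em holomorphic\/} if it is regular on a smooth projective model. This property is independent of the model and may be tested after a finite extension. The rational field $L$ has no non-zero holomorphic forms of positive degree.

Let $E$ be an elliptic curve over a function field $L'/\C$, equipped with a point $T$ of order two and further points $P_1,P_2,\ldots\in E(L')$. Locally analytically on a model of $L'$, write $E=\C/(\Z+\Z\tau)$, with $T=\frac12$ and $P_j=z_j$. Let
$$g(\tau)=\eta(\tau)^8\eta(2\tau)^8$$
be the cusp form of weight $8$ for $\Gamma_0(2)$.
\end{ttt}

\begin{lem}\label{kuga}
{\rm i)} The expression $g(\tau)\,d\tau\wedge dz_1\wedge\ldots\wedge dz_6$ defines a holomorphic form of $L'$.

\noindent{\rm ii)} If $E$ has constant $j$-invariant then so does $dz_1\wedge\ldots\wedge dz_4$, for a fixed choice of the constant $\tau$.
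\end{lem}

\begin{proof}
i) The expression is invariant under $\Gamma_0(2)$ and under translation of the $z_j$ by periods. It is therefore independent of all choices. After a finite extension of $L'$, the data define a rational map to the sixth fibre power of the universal elliptic curve of level $4$. There, cusp forms of weight $8$ define $7$-forms that are regular on a smooth compactification \cite{Sho}. Our form is the pull-back of one of these.

\smallskip\noindent ii) After a finite extension, $(E,T)$ becomes isomorphic to a constant pair $(E_0,T_0)$, and the form is a pull-back from $E_0^4$. The isomorphism is unique up to $\Aut(E_0,T_0)$. This group has order $2$ or $4$, since an automorphism of order three moves every point of order two. Hence, the form descends to $L'$.
\end{proof}

\begin{ttt}{\bf Proof of Theorem~\ref{B}.}
Assume that $S$ is an Enriques surface over $K$ that realizes the given homomorphism. We identify $\Num(\overline S)$ with $\Lambda$.

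\step{First}{Two elliptic pencils.}
As $\Lambda^G=\Z h$, the class $h$ is ample. The classes $e$ and $f$ are effective by Riemann--Roch, and they have degree one. Hence, they are represented by irreducible curves. These are the half-fibres of two elliptic pencils.

All fibres of these pencils are irreducible. Indeed, a reducible fibre of the first pencil would have a component $C$ with $C^2=-2$, $C\cdot e=0$, and $C\cdot h=1$. Its class would be $e+\alpha$, for a root $\alpha\in E_8$. Some Galois conjugate of $C$ would then have the class $s(e+\alpha)=f+\alpha$. But $(e+\alpha)\cdot(f+\alpha)=-1$, which is impossible for two distinct irreducible curves. The same argument applies to the second pencil.

\step{Second}{Horikawa's model.}
The two pencils present the K3 cover of $\overline S$ as a double cover
$$w^2=b(x,y)=\sum_{\substack{0\le i,j\le4\\ i+j\text{ even}}}c_{ij}x^iy^j$$
of $\bP^1\times\bP^1$, cf.~\cite[Section~VIII.18]{BHPV}. There are $13$ coefficients, and $c_{00}c_{04}c_{40}c_{44}\ne0$. The Enriques involution is $(x,y,w)\mapsto(-x,-y,-w)$. The branch curve is smooth, because $h$ is ample.

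An automorphism of $\overline S$ that fixes $h$ preserves $\{e,f\}$, as these are the only isotropic classes of degree one. It thus induces an automorphism of $\bP^1\times\bP^1$ that commutes with $(x,y)\mapsto(-x,-y)$. These automorphisms are generated by the scalings and inversions of $x$ and $y$, together with the interchange of $x$ and $y$. In particular, $\Aut(\overline S,h)$ is solvable.

\step{Third}{One has $\mu(\overline S)\ge8$.}
Apply Lemma~\ref{moduli} to $S$. The group $N$ is solvable and therefore central. This shows $\mu(\overline S)\ge7$. It remains to exclude that $N$ contains $s$ or $\varepsilon s$. These elements have the traces $8$ and $-8$ on $\Lambda$.

Suppose that one of them is induced by an automorphism $\theta$ of $\overline S$. Then $\theta$ interchanges the two pencils. After a change of the coordinate $y$, it induces $(x,y)\mapsto(y,\lambda/x)$ or $(x,y)\mapsto(y,\lambda x)$.

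In the first case, the map has order four and permutes the $13$ monomials, up to factors, in four orbits. Up to finitely many choices, $b$ is then determined by $\lambda$ and four coefficients. This contradicts $\mu(\overline S)\ge7$.

In the second case, $c_{00}\ne0$ forces $b(y,\lambda x)=b(x,y)$, i.e.\ $c_{ji}=\lambda^jc_{ij}$. As $c_{44}\ne0$, we have $\lambda^4=1$. If $\lambda\ne1$ then $c_{11}=c_{33}=0$. This leaves at most seven coefficients, and hence at most six parameters up to scaling, again a contradiction.

Thus, $\lambda=1$. After replacing $y$ by $-y$ if necessary, $\theta$ is induced by $(x,y,w)\mapsto(y,x,w)$. The branch curve is smooth and invariant under the reflections in the diagonals $x=\pm y$, and it contains neither of them. It therefore meets each diagonal transversally in eight points. The fixed locus of $\theta$ is the image of the genus three curve $\{x=y\}$ and of the eight points $\{x=-y,\ w=0\}$. Its Euler characteristic is $\frac12(-4+8)=2$. By the Lefschetz formula, $\theta$ has trace $0$ on $\Lambda$. This contradiction shows $N\subset\langle\varepsilon\rangle$ and $\mu(\overline S)\ge8$.

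\step{Fourth}{The Jacobian.}
The four half-fibres lie above $x=0,\infty$ and $y=0,\infty$. The first is singular if and only if $c_{02}^2=4c_{00}c_{04}$, and similarly for the others. We may normalize $c_{00}=c_{04}=c_{40}=1$. If all four half-fibres were singular, only $13-3-4=6$ parameters would remain. Hence, one of them is smooth. By symmetry, we may assume that it has class $e$.

The sum of the two half-fibres of class $e$ is defined over $K_1$. Adding the canonical class, we see that the first pencil gives a fibration $S_{K_1}\to\bP^1_{K_1}$. Let $t_1,t_2$ be the positions of the double fibres, where the half-fibre at $t_1$ is smooth.

The Jacobian fibration $J$ is a rational elliptic surface. Up to multiplicities, its fibres have the same types as those of $S$. They are thus irreducible, and contracting the zero section yields a del Pezzo surface $X$ of degree one over $K_1$. Restriction to the generic fibre gives Galois equivariant isomorphisms
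$$(e^\perp/\Z e)\otimes\Q\;\cong\;J(\overline K(t))\otimes\Q\;\cong\;K_X^\perp\otimes\Q.$$
Hence, $\Gal(\overline K/K_1)$ operates on $\Pic(\overline X)$ via a faithful operation of $\Gal(L/K_1)=W(E_8)$.

The finite group $\Aut(\overline X)$ operates on $\bP^1$ with a kernel of order at most six. It has no subquotient $\Omega_8^+(2)$. Lemma~\ref{moduli} therefore shows
\begin{equation}\label{seven}
\mu(\overline X)\ge7.
\end{equation}

By Ogg--Shafarevich theory \cite[Chapter~5, \S4]{CD}, the torsor $\overline S$ is determined by its local invariants at $t_1$ and $t_2$, which have order two. The groups of local invariants do not change under extension of the algebraically closed base field. Consequently, $F(\overline S)\subset F(\overline X,t_1,t_2)$ and
\begin{equation}\label{eight}
\mu(\overline X,t_1,t_2)\ge8.
\end{equation}
At $t_1$, the local invariant is canonically a point $T_1$ of order two on the smooth fibre $E_1=J_{t_1}$. In particular, it is defined over $L'=L(t_1)$. Note that $[L':L]\le2$.

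\step{Fifth}{The differential forms.}
All exceptional curves of $X$ are defined over $L$, and $X$ has a rational point. Thus, $X_L$ is the blow-up of $\bP^2_L$ in eight rational points $p_1,\ldots,p_8$, and $E_1$ is a cubic through these points.

Locally analytically on a model $Z$ of $L'$, uniformize $E_1$ as in \ref{forms}, with period $\tau_1$ and with a flex as the origin. Let $z_{11},\ldots,z_{18}$ be the coordinates of $p_1,\ldots,p_8$. Put
$$(\nu_1,d)=\begin{cases}(g(\tau_1)\,d\tau_1,\ 6)&\text{if $\tau_1$ is not constant,}\\ (1,\ 4)&\text{if $\tau_1$ is constant.}\end{cases}$$
The points $\calO(3p_j)\otimes\calO(-1)\in\Pic^0(E_1)$ are defined over $L'$ and have the coordinates $3z_{1j}$. By Lemma~\ref{kuga}, the forms
$$\omega_{1,I}=\nu_1\wedge\bigwedge_{j\in I}dz_{1j},\qquad I\subset\{1,\ldots,8\},\quad\#I=d,$$
are holomorphic forms of $L'$.

The functions $(\tau_1,z_{11},\ldots,z_{18})$ determine the pair $(X,t_1)$. Conversely, the pair determines them up to countably many choices. Their generic rank is therefore $\mu(\overline X,t_1)$, which is at least $7$ by \eqref{seven}. Hence, some $\omega_{1,I}$ is non-zero. As $L$ is rational, this proves $L'\ne L$.

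The involution of $L'/L$ thus interchanges $t_1$ and $t_2$. We denote the conjugates of the objects above by the index $2$. The form $\omega_{1,I}+\omega_{2,I}$ descends to a holomorphic form of $L$, as in Mumford's trace argument \cite{Mu}. Therefore,
\begin{equation}\label{cancel}
\omega_{1,I}=-\omega_{2,I}\qquad\text{for all }I.
\end{equation}
Moreover, $\mu(\overline X,t_1)=\mu(\overline X,t_2)$. If this number were $7$ then \eqref{seven} would give $F(\overline X,t_1)=F(\overline X,t_2)=F(\overline X)$. As $\Aut(\overline X)$ is finite, this would contradict \eqref{eight}. We conclude that
\begin{equation}\label{rank}
\mu(\overline X,t_1)\ge8.
\end{equation}

\step{Sixth}{The forms do not cancel.}
Let $V$ be the tangent space at a general point of $Z$. Put $V_i=\ker d\tau_i\subset V$ and
$$\pi_i=(dz_{i1},\ldots,dz_{i8})\colon V_i\longrightarrow\C^8.$$
By \eqref{rank}, we have $\rk\pi_1\ge7>d$.

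We claim that $V_1=V_2$. This is clear if $\tau_1$ is constant. Otherwise, since $\rk\pi_1>d$, the only linear forms that divide all $\omega_{1,I}$ are the multiples of $\nu_1$. By \eqref{cancel}, $\nu_2$ is one of them.

Now \eqref{cancel} says that $\bigwedge^d\pi_1^*$ and $\bigwedge^d\pi_2^*$ agree up to a non-zero factor. Lemma~\ref{wedge} gives $\pi_2=c\pi_1$ for some $c\in\C$.

We use the notation of \ref{cubics}. Let $\kappa\colon V\to D$ be the derivative of the configuration $(p_1,\ldots,p_8)$ modulo $\PGL_3$. Choose an equation $u_i$ of $E_i$ such that the vector field $\xi_{u_i}$ on $E_i$ is $\partial/\partial z$. In the directions of $V_i$, the Weierstra\ss{} model of $E_i$ is constant to first order, and the points $p_j$ move along it. Thus,
$$\kappa|_{V_i}=m_{u_i}\circ\pi_i\qquad(i=1,2).$$
Subtracting, we find $m_{u_1-cu_2}\circ\pi_1=0$. Here, $u_1-cu_2\ne0$, because $t_1\ne t_2$. Hence, $m_{u_1-cu_2}$ has a kernel of dimension at least $7$. This contradicts Lemma~\ref{kernel}.\qed
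\end{ttt}

\appendix
\section{Two elementary lemmas}

\paragraph{\it Moving eight points along a cubic.}

\begin{ttt}\label{cubics}
Let $p_1,\ldots,p_8\in\bP^2(\C)$ be points whose blow-up is a del Pezzo surface. Then every cubic through them is reduced, irreducible, and smooth at the $p_j$. The first order deformations of the configuration form the space
$$D=\Big(\bigoplus_{j=1}^8T_{p_j}\bP^2\Big)\Big/H^0(\bP^2,T_{\bP^2}).$$
We regard a cubic form $u$ as a section of $\bigwedge^2T_{\bP^2}$. Its derivative at a zero $p$ is a vector $\xi_u(p)\in T_p^*\otimes\bigwedge^2T_p=T_p$. In affine coordinates, $\xi_u=u_x\partial_y-u_y\partial_x$. This vector field is tangent to the cubic and vanishes only at its singular points. For $u$ vanishing at $p_1,\ldots,p_8$, define
$$m_u\colon\C^8\longrightarrow D,\qquad(a_1,\ldots,a_8)\mapsto\big(a_j\xi_u(p_j)\big)_j.$$
This map depends linearly on $u$.
\end{ttt}

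\begin{lem}\label{kernel}
If $u\ne0$ then $\dim\ker m_u\le2$.
\end{lem}

\begin{proof}
Let $C$ be the cubic $u=0$. The kernel of $m_u$ is isomorphic to the space of global vector fields on $\bP^2$ that are tangent to $C$ at all $p_j$. Taking the normal component maps this space to $H^0(C,\calO_C(3)(-p_1-\ldots-p_8))$. The target is one-dimensional, since the line bundle has degree one on an integral curve of arithmetic genus one. The kernel of that map is the Lie algebra of the stabilizer of $C$ in $\PGL_3$. For an irreducible cubic, it has dimension at most one.
\end{proof}

\paragraph{\it Exterior powers.}

\begin{lem}\label{wedge}
Let $\Phi,\Psi\colon V'\to V''$ be linear maps of finite-dimensional complex vector spaces and $1\le d<\rk\Phi$. If $\bigwedge^d\Psi$ is a non-zero multiple of $\bigwedge^d\Phi$ then $\Psi$ is a multiple of $\Phi$.
\end{lem}

\begin{proof}
For every $d$-dimensional subspace $P\subset V'$ on which $\Phi$ is injective, one has $\Psi(P)=\Phi(P)$. Let $v\in V'$ with $\Phi(v)\ne0$. Since $d<\rk\Phi$, the intersection of the spaces $\Phi(P)$, taken over all such $P$ containing $v$, is the line $\C\Phi(v)$. Hence, $\Psi(v)\wedge\Phi(v)=0$ for all $v$. As $\rk\Phi\ge2$, this forces $\Psi=c\Phi$.
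\end{proof}

\end{document}
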